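\documentclass[fleqn,twoside]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Radiogenic Heat of the Earth from Geo-neutrino Directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the radiogenic heat of the earth can be obtained from the arrival
directions of geo-neutrinos with no model of the source distribution, and we
determine how many detectors and events this takes. For a spherical earth and
averaged oscillations, the total luminosity obeys an exact sum rule with a
bounded angular weight, using data from only three circles on the surface.
With $N$ sites, $n$ events and a source density known only to be bounded, the
smallest worst-case error is of order $1/N+1/\sqrt n$. The sum rule attains it,
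and no placement of the detectors or method of analysis gives a better order.
In contrast, Gauss' law for the neutrino current leaves a bias of order at
least $1/\sqrt N$. For a detector moving along one great circle we give a
weight in closed form, and prove that the optimal error is of order
$\sqrt{\ln n/n}$.
\end{abstract}

\section{Geo-neutrinos and radiogenic heat}

Four experiments have now observed the anti-neutrinos from uranium and thorium
in the earth. KamLAND came first \cite{KL}, and was followed by Borexino
\cite{BX}, SNO+ and JUNO. A recent fit to the four rates gives a mantle heat of
$18.5\pm5.6$ TW if the mantle is uniform \cite{LD}.

The heat of each decay chain is proportional to its total neutrino luminosity,
whereas a rate weights each source by its inverse squared distance. In their
overview of MeV neutrino physics, Inoue and Minakata \cite{IM} stressed that
one therefore needs a model of the source distribution to pass from rate to
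heat. As remedies they named directional measurement, a global network and a
movable detector. They left open how far these can replace the model.

Analyses since then have kept a model. One can bracket the heat between extreme
radial profiles of the mantle \cite{Fio,BX}, or scan many heterogeneous
configurations, about 1.3 million in \cite{LD}. Fields and Hochmuth \cite{FH}
showed that the angular distribution at one site determines the source if it
is spherically symmetric. Directional detectors have been studied for
specified earth models \cite{LDM,Sun}, and the movable detector of the Hanohano
proposal \cite{Hano} is again under development \cite{OBD}.

Without symmetry, directional data are the cone-beam projections of X-ray
tomography. Finitely many sites do not determine the source \cite{HSSW}. Stable
inversion from a curve of sites requires, in essence, that every plane through
the source meet the curve \cite{Tuy,Finch}, and the inversion formulas
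differentiate the data \cite{Gra}. The result closest to ours is the known
exactness of axial line integrals in the Feldkamp--Davis--Kress algorithm
\cite{FDK,Rodet}, by which a circular scan fixes the total integral. For
detectors standing on the source itself, however, the corresponding weight is
singular and has infinite variance (Sec.~\ref{movable}).

Let the earth be the unit ball $B$. Let $a(y)$ be the emission rate per unit
volume of one decay chain, or of a fixed mixture, and $L(a)=\int_Ba\,dy$. As in
\cite{FH,LD} we use a constant averaged survival probability $\bar P$. At a
surface point $x$, the intensity in the direction of flight $k$ is
$\bar PI_a/4\pi$, where
\[
I_a(x,k)=\int_0^\infty a(x-sk)\,ds,\qquad |k|=1,\quad k\cdot x\ge0 .
\]
Suppose each event is given a weight $w(x,k)$. We extend it to vectors $d$ of
any length by $w(x,d)=w(x,d/|d|)/|d|^2$. Polar coordinates about $x$ give
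\begin{equation}
\int w(x,k)\,I_a(x,k)\,dk=\int_B a(y)\,w(x,x-y)\,dy .
\label{kernel}
\end{equation}

A survey is a probability measure $\nu$ on the surface, fixed in advance, which
says how the exposure is shared. The events form a Poisson process of intensity
$T\,\nu(dx)\,I_a(x,k)\,dk$ with $T$ known. The weighted count
$\hat L=T^{-1}\sum_{\rm events}w$ has
\begin{equation}
\langle\hat L\rangle=\int\!\nu(dx)\!\int\! wI_a\,dk,\qquad
\operatorname{Var}\hat L=\frac1T\int\!\nu(dx)\!\int\! w^2I_a\,dk .
\label{moments}
\end{equation}
For example, Gauss' law gives $\langle\hat L\rangle=L$ when $w=k\cdot x$ and
$\nu$ is uniform, but this needs detectors over the whole surface.

For worst-case errors we assume only that $a$ lies between $0$ and a known
bound, which we take as the unit. Put $L_0=L(1)=4\pi/3$. Since $I_1=2k\cdot x$,
the expected number of events for $a=1$ is $n=2\pi T$. We define
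\[
E(\nu,n)=\inf_{\hat L}\ \sup_{0\le a\le1}\
\frac{\langle(\hat L-L(a))^2\rangle^{1/2}}{L_0},
\]
where the infimum is over all estimators, linear or not. Table~\ref{summary}
compares our results with the earlier methods. Below, $c$ and $C$ denote
positive numerical constants.

\begin{table}[t]
\caption{Ways of obtaining the total luminosity. The last four rows refer to
worst-case errors or exact identities proved in this paper.}
\label{summary}
\begin{center}\small
\begin{tabular}{lll}
\hline\hline
Method & Sites & Outcome\\
\hline
Rates \cite{Fio,BX,LD} & a few & needs a distribution model\\
Abel inversion \cite{FH} & one & needs spherical symmetry\\
Circular scan \cite{FDK} & great circle & exact, infinite variance\\
Gauss' law & whole surface & exact, bounded weight\\
\hline
Gauss' law & any $N$ & bias at least $0.15/\sqrt N$\\
Theorem~\ref{T1} & three circles & exact, bounded weight\\
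Theorem~\ref{T2} & best $N$ & $1/N+1/\sqrt n$, optimal order\\
Theorem~\ref{T3} & great circle & $\sqrt{\ln n/n}$, optimal order\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Sum rule on three circles}

Put $b=1/3$, $\rho=\sqrt{1-b^2}$ and
$e_j=(\cos\frac{2\pi j}3,\sin\frac{2\pi j}3,0)$ for $j=0,1,2$. Consider the three
circles $x\cdot e_j=b$ on the surface, each of angular radius $70.5^\circ$, and
let $\nu_*$ be normalized length on them. The planes $y_3={\rm const}>\rho$ miss
all three, so the condition for stable imaging fails. The total luminosity is
nevertheless determined stably.

\begin{theorem}\label{T1}
For every integer $r\ge0$ there is a real weight $w$, of class $C^r$ in $(x,k)$
on each circle up to and including the horizon $k\cdot x=0$, such that
\[
L(a)=\int\nu_*(dx)\int w(x,k)\,I_a(x,k)\,dk
\]
for every source distribution $a\ge0$ in $B$ with finite total event rate.
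\end{theorem}

\noindent{\it Proof.} By (\ref{kernel}) and Fubini's theorem, it suffices to find
such a $w$ with $\int w(x,x-y)\,\nu_*(dx)=1$ for $|y|<1$. We apply Cauchy's
formula twice and then check smoothness.

{\it Step 1.} Let $\zeta=y_1+iy_2$. Take the equilateral triangle in the complex
$z$ plane with sides $z=(b+is)e^{-2\pi ij/3}$, $|s|\le s_0=1/\sqrt3$. Its vertices
are the roots of $1+27z^3/8$, and it lies inside the unit disc. Integrating
$(1+27z^3/8)^{r+3}/[2\pi iz(1-z\zeta)^2]$ around it gives
\begin{equation}
1=\sum_{j=0}^2\int_{-s_0}^{s_0}
\frac{\gamma(s)\,ds}{[1-(b+is)\zeta e^{-2\pi ij/3}]^2},\qquad
\gamma(s)=\frac{[1+\frac{27}8(b+is)^3]^{r+3}}{2\pi(b+is)} .
\label{triangle}
\end{equation}
The function $\gamma$ vanishes to order $r+3$ at $\pm s_0$. We represent the
term $j=0$ on the circle $x_1=b$. The other two follow by rotation.

{\it Step 2.} Since $s_0<\rho$, we can write $s=\rho\sin\alpha$ with
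$|\alpha|<\pi/2$. Define
\begin{gather*}
\lambda=(\rho-ib)\frac{1+\sin\alpha}{\cos\alpha},\qquad
v_0=\frac{1-\lambda}{1+\lambda},\\
U=\frac{1-by_1-i(y_1-b)\tan\alpha}{\rho},\qquad V=y_2+iy_3,\\
D(v)=(U-v_0\bar V)-v\,(V-v_0\bar U).
\end{gather*}
We have $|v_0|<1$ because $\Re\lambda>0$. Furthermore,
\begin{gather*}
|U-v_0\bar V|^2-|V-v_0\bar U|^2=(1-|v_0|^2)(|U|^2-|V|^2),\\
|U|^2-|V|^2=1-|y|^2+\frac{(y_1-b)^2}{\rho^2\cos^2\alpha}>0 .
\end{gather*}
Thus $D$ has no zero in $|v|\le1$, and Cauchy's formula gives
\begin{equation}
\frac1{D(v_0)^2}=\int_0^{2\pi}\frac{d\phi}{2\pi}\,
\frac1{(1-v_0e^{i\phi})\,D(e^{-i\phi})^2}.
\label{cauchy}
\end{equation}
The left side is a multiple of the kernel in (\ref{triangle}). Indeed,
\[
\frac{1+v_0^2}{1-v_0^2}=\frac{\lambda+\lambda^{-1}}2
=\frac{\rho-ib\sin\alpha}{\cos\alpha},\qquad
\frac{-2v_0}{1-v_0^2}=\frac{\lambda-\lambda^{-1}}2=\frac{s-ib}{\cos\alpha},
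\]
and $D(v_0)=U+v_0^2\bar U-2v_0y_2$, so that
\[
\frac{\cos\alpha\,D(v_0)}{1-v_0^2}
=(\rho-ib\sin\alpha)\Re U+i\cos\alpha\,\Im U+(s-ib)y_2=1-(b+is)\zeta .
\]
For the right side, put $x=(b,\rho\cos\phi,\rho\sin\phi)$,
$t=(0,-\sin\phi,\cos\phi)$ and $d=x-y$. Then
$D(e^{-i\phi})=q+v_0e^{-i\phi}\bar q$, where
\[
q=U-e^{-i\phi}V=\rho^{-1}\,[\,d\cdot x+i(\rho\,d\cdot t+d_1\tan\alpha)\,].
\]
Hence $D(e^{-i\phi})=(1-v_0e^{-i\phi})\,\ell/\rho$, with
\[
\ell=\mu\,d\cdot x+i(\rho\,d\cdot t+d_1\tan\alpha),\qquad
\mu=\frac{1+v_0e^{-i\phi}}{1-v_0e^{-i\phi}},\qquad\Re\mu>0 .
\]
Since $\ell$ is linear in $d$, the function $\ell^{-2}$ has the homogeneity of a
weight at the site $x$. By (\ref{triangle}) and (\ref{cauchy}), the required
identity holds with
\begin{equation}
w(x,d)=3\Re\int_{-s_0}^{s_0}\frac{G\,ds}{\ell^2},\qquad
G=\frac{\gamma(s)\,\rho^2(1-v_0^2)^2}
{\cos^2\alpha\,(1-v_0e^{i\phi})(1-v_0e^{-i\phi})^2}.
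\label{weight}
\end{equation}

{\it Step 3.} Let $d=k$ be a unit vector with $k\cdot x\ge0$. Then $G$ and $\ell$
are smooth on a compact set of $(s,\phi,k)$, and $\Re\ell>0$ off the horizon. At
a zero of $\ell$ we have $k\cdot x=0$ and $\rho\,k\cdot t+k_1\tan\alpha=0$. This
forces $k_1\ne0$, since $x$, $t$ and $e_0$ are linearly independent. Therefore
$\partial_s\ell=ik_1\,\partial_s\tan\alpha\ne0$ at every zero of $\ell$.

By a smooth partition of unity, write $G=G_1+G_2$ with $\ell\ne0$ on the support
of $G_1$ and $\partial_s\ell\ne0$ on that of $G_2$. The first part contributes a
smooth function. Off the horizon, a derivative of order at most $r$ of the
second part is a sum of integrals $\int\tilde G\,\ell^{-l}ds$ with
$2\le l\le r+2$. Each $\tilde G$ is smooth, is supported where
$\partial_s\ell\neq0$, and vanishes to order $r+3$ at $\pm s_0$. Integrate by
parts $l+1$ times, using $F'(\ell)=(\partial_s\ell)^{-1}\partial_sF(\ell)$. There
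are no boundary terms. What remains is the integral of $\ell\log\ell-\ell$
against a smooth function, and this is continuous up to $\Re\ell=0$. So all
derivatives of order at most $r$ extend continuously to the horizon.
\hfill$\square$

\section{Global observatory network}

A real network has finitely many sites. Let $E_{N,n}$ be the infimum of
$E(\nu,n)$ over all surveys with at most $N$ sites, anywhere on the surface.

\begin{theorem}\label{T2}
For all $N\ge1$ and $n\ge1$,
\[
\max\Big(\frac1{15N+51},\ \frac1{8\sqrt n}\Big)\le E_{N,n}\le
C\Big(\frac1N+\frac1{\sqrt n}\Big).
\]
The bound $1/(15N+51)$ holds even if the angular distribution at every site is
known exactly.
\end{theorem}

Gauss' law cannot reach this order, wherever the sites are placed. The same is
true of any weighted count with $w\ge0$. To see this, let $\varepsilon L_0$ be
its worst-case bias, and let $a$ be the indicator of the points of $B$ within
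$\delta=1/(2\sqrt N)$ of a site. Then $L(a)\le2\pi N\delta^3/3=L_0\delta/8$. At
every site $I_a\ge\min(\delta,2k\cdot x)\ge\delta I_1/2$, so
$\langle\hat L\rangle\ge\delta(1-\varepsilon)L_0/2$. It follows that
$\varepsilon\ge\delta(1-\varepsilon)/2-\delta/8$, and hence
$\varepsilon\ge0.15/\sqrt N$.

The next three subsections prove the theorem.

\subsection{Accuracy of the three-circle network}

For $N<3$ the estimate $L_0/2$ suffices. Otherwise put $\lfloor N/3\rfloor$
equally spaced sites on each circle, avoiding the crossings, and give them equal
exposure. Use the weight (\ref{weight}) with $r=2$. By (\ref{moments}) the
variance is at most $4\pi^2\sup w^2/n$.

By (\ref{kernel}), the bias comes from replacing the integral over $\phi$ of
$W(\phi)=w(x(\phi),x(\phi)-y)$ by its trapezoidal sum with step
$h=2\pi/\lfloor N/3\rfloor$. Since $0\le a\le1$, it is enough to bound the
integral over $y$ of the absolute error, one circle at a time.

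Let $y$ be at distance $\delta$ from the circle. Since
$|W''|\le C|x(\phi)-y|^{-4}$, the error is at most
$Ch^2\int|W''|\,d\phi\le Ch^2\delta^{-3}$. The region $\delta>h$ thus contributes
at most $Ch^2\int_h^2\delta^{-3}\,\delta\,d\delta\le Ch$. In the tube
$\delta\le h$ we bound the sum and the integral separately. We have
$|W|\le C|x-y|^{-2}$, and $\int_{\delta\le h}|x-y|^{-2}dy\le Ch$ for every $x$ on
the circle. The bias is therefore at most $C/N$, which proves the upper bound.

\subsection{Hidden sources}

For the lower bound we need a change $f$ of the source which carries luminosity
but is hard to see. We measure its visibility from $x$ by
\[
J_f(x)=\int\frac{I_f(x,k)^2}{k\cdot x}\,dk .
\]
The following lemma builds such changes from analytic functions. Its
ingredients are classical: Radon's inversion formula and the moment conditions
\cite{Hel}, and Grangeat's identity \cite{Gra}. The function $F_\omega$ in it is
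a form of the Fantappi\`e transform of $f$ \cite{APS}. Dot products of complex
vectors are taken without conjugation.

\begin{lemma}\label{hidden}
Let $A(\xi)$ be analytic near $0\in\mathbb C^3$ and real for real $\xi$. Suppose
that, for every real unit vector $\omega$, the function
$F_\omega(u)=u^2A(u\omega)$ continues analytically to $|u|<1$ with
$|F_\omega'|\le M$, and hence continuously to $|u|=1$. Then there is a real $f$,
vanishing outside $B$, with $|f|\le M/\pi$, $L(f)=A(0)$ and
\begin{equation}
J_f(x)\le C\int_0^{2\pi}\sup_{0<\theta<\pi}|A(e^{i\theta}\omega)|^2\,d\psi
\label{visible}
\end{equation}
at every surface point $x$. Here $\omega=x\cos\theta+t_\psi\sin\theta$, and
$t_\psi$ is the unit tangent at $x$ with azimuth $\psi$.
\end{lemma}

\noindent{\it Proof.} Expand $A=\sum_{l\ge0}A_l$ in homogeneous polynomials.
Cauchy's estimate gives $|A_l(\omega)|\le M$. Assume first that
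$\sup_\omega|A_l(\omega)|$ decays geometrically.

Define $g(\omega,p)$ by $g=0$ for $|p|\ge1$ and
\[
\partial_pg(\omega,\cos\theta)=-\frac4\pi\Im F_\omega(e^{i\theta})
=-\frac4\pi\sum_lA_l(\omega)\sin(l+2)\theta .
\]
This is consistent because $\int_0^\pi\sin\theta\,\sin(l+2)\theta\,d\theta=0$.
Both $g$ and $\partial_pg$ are continuous, and $g(-\omega,-p)=g(\omega,p)$. For
$|p|<1$, in terms of the Chebyshev polynomials $T_l$,
\[
\partial_p^2g=\frac4\pi\sum_l(l+2)A_l(\omega)\frac{T_{l+2}(p)}{\sqrt{1-p^2}},
\qquad|\partial_p^2g|\le\frac{4M}{\pi\sqrt{1-p^2}} .
\]
Set
\begin{equation}
f(y)=-\frac1{8\pi^2}\int\partial_p^2g(\omega,\omega\cdot y)\,d\omega .
\label{radon}
\end{equation}
For $|y|\le1$ we have $\int[1-(\omega\cdot y)^2]^{-1/2}d\omega\le2\pi^2$, so
$|f|\le M/\pi$. For $|y|>1$, the average of $A_l$ over the circle
$\omega\cdot y=p$ is a polynomial in $p$ of degree at most $l$, and $p$ covers
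all of $[-1,1]$. Orthogonality of the Chebyshev polynomials gives $f(y)=0$.

Equation (\ref{radon}) is Radon's inversion formula. It says that the Fourier
transform of $f$ along the line $\mathbb R\omega$ is that of $g(\omega,\cdot)$, so
$g(\omega,p)$ is the integral of $f$ over the plane $\omega\cdot y=p$. In
particular,
\[
L(f)=-\int p\,\partial_pg\,dp
=\frac2\pi\sum_lA_l(\omega)\int_0^\pi\sin2\theta\,\sin(l+2)\theta\,d\theta=A(0).
\]

We next show that
\begin{equation}
J_f(x)\le C\int_0^{2\pi}H(\psi)^2d\psi,\qquad
H(\psi)=\sup_\theta|\partial_pg(\omega,\cos\theta)| ,
\label{JH}
\end{equation}
which implies (\ref{visible}). Consider first any smooth $f$ with compact
support in the open ball and plane integrals $g$. Write $k=(x+v)/|x+v|$ with
$v\perp x$, and $\Phi(v)=(k\cdot x)I_f(x,k)$. Since $dk=(k\cdot x)^3d^2v$, we have
$J_f=\int\Phi^2d^2v$. Let $R(\psi,s)$ be the integral of $\Phi$ along the line
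$v\cdot t_\psi=s$. Equation (\ref{kernel}) with $w=\delta'(\omega\cdot k)$ is
Grangeat's identity, and gives
\[
\partial_pg(\omega,\cos\theta)
=\int\delta'(\cos\theta+v\cdot t_\psi\sin\theta)\,\Phi(v)\,d^2v
=-\frac{\partial_sR(\psi,-\cot\theta)}{\sin^2\theta}.
\]
Thus $|\partial_sR|\le H/(1+s^2)$. Since $R$ vanishes at $s=\pm\infty$, also
$|R|\le H\operatorname{arccot}|s|$. The Fourier transform $\hat R(\psi,\cdot)$ is
that of $\Phi$ along $\mathbb Rt_\psi$. By Plancherel's theorem and the
Cauchy--Schwarz inequality,
\[
J_f=\frac1{8\pi^2}\int_0^{2\pi}\!d\psi\int_{\mathbb R}|p|\,|\hat R(\psi,p)|^2dp
\le\frac1{4\pi}\int_0^{2\pi}\|R\|_2\|\partial_sR\|_2\,d\psi ,
\]
and (\ref{JH}) follows.

For the function (\ref{radon}), shrink it slightly toward the origin and
convolve it with a narrower radial mollifier. The approximants converge weak-$*$
in $L^\infty$, and their $\partial_pg$ converge uniformly. Since $|x-y|^{-2}$ is
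integrable on $B$, (\ref{kernel}) shows that their intensities converge weakly.
So $J_f(x)$ is at most the lower limit of their $J$, and (\ref{JH}) holds
for $f$.

For general $A$, apply the above to $A(\kappa\xi)$ with $\kappa<1$, for which $M$
is replaced by $M/\kappa$. Take a weak-$*$ convergent subsequence as
$\kappa\to1$. All the assertions pass to the limit in the same way, because
$A(\kappa e^{i\theta}\omega)\to A(e^{i\theta}\omega)$ uniformly.
\hfill$\square$

\subsection{Limit on any network}

Let $x_1,\dots,x_N$ now be arbitrary sites. We take
\[
A(\xi)=(1-\xi\cdot\xi)\prod_{j=1}^N\beta_j,\qquad
\beta_j=\frac{N\lambda_j}{1+N\lambda_j},\qquad
\lambda_j=\frac{(\xi-x_j)\cdot(\xi-x_j)}{1-\xi\cdot\xi}.
\]
Then $A(0)=(1+1/N)^{-N}\ge1/e$. For $\xi=u\omega$ and $p_j=\omega\cdot x_j$,
\[
\lambda_j=\frac{1-p_j}2\,\frac{1+u}{1-u}+\frac{1+p_j}2\,\frac{1-u}{1+u}
\]
has positive real part in $|u|<1$. So $\beta_j$ is a rational function of $u$
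bounded by $1$ in the disc, and it has no pole in $|u|\le1$. At $u=e^{i\theta}$
we have $\lambda_j=i\tau_j$, where $\tau_j=(\cos\theta-p_j)/\sin\theta$. This
vanishes when $\cos\theta=\omega\cdot x_j$, so the right side of (\ref{visible})
is zero at every site.

It remains to bound $M$, however closely the sites are clustered. Put
$\eta_j=1-|\beta_j|^2=1/(1+N^2\tau_j^2)$. From
$\partial_\theta\tau_j=-1-\tau_j\cot\theta$ we get
\[
|\sin\theta\,\partial_\theta\beta_j|
=N\eta_j\,|\sin\theta+\tau_j\cos\theta|
\le N\eta_j|\sin\theta|+\sqrt{\eta_j}\,|\beta_j|\,|\cos\theta| .
\]
For $X,Y\in[0,1]$ one has $(1-X^2)Y+(1-Y^2)X=(X+Y)(1-XY)\le1-X^2Y^2$. By
induction,
\[
\sum_j\eta_j\prod_{i\ne j}|\beta_i|\le1-\prod_i|\beta_i|^2\le1 .
\]
With $S=\sum_j\eta_j$, the Cauchy--Schwarz inequality gives
\[
\sum_j\sqrt{\eta_j}\,\prod_i|\beta_i|\le\sqrt{NS}\,e^{-S/2}\le\sqrt N .
\]
Hence $|\sin\theta\,\partial_\theta\prod_j\beta_j|\le
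N|\sin\theta|+\sqrt N|\cos\theta|\le N+\frac12$. Now
$F_\omega=(u^2-u^4)\prod_j\beta_j$, and $|u^2-u^4|=2|\sin\theta|$ on the circle.
So $|F_\omega'|\le6+2N+1$ there, and by the maximum principle we can take
$M=2N+7$.

With $f$ from Lemma~\ref{hidden}, the two sources $a_\pm=(1\pm\pi f/M)/2$ lie
between $0$ and $1$. They have the same angular distribution at every site, and
their luminosities differ by at least $\pi/(eM)$. Any estimator errs by half of
this on one of them. Therefore
\[
E_{N,n}\ge\frac3{8e(2N+7)}\ge\frac1{15N+51}.
\]

For the statistical bound we use Le Cam's two-point argument \cite{Tsy}. Compare
$a=\frac12$, whose intensity is $k\cdot x$, with $a=\frac12+\varepsilon f$. The
relative entropy of the second Poisson process with respect to the first is at
most $T\varepsilon^2\int J_f\,d\nu$. If this is at most $\frac12$, their total
variation distance is at most $\frac12$ by Pinsker's inequality. The two mean
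absolute errors then add up to at least $|\varepsilon L(f)|/2$. Thus
\begin{equation}
E(\nu,n)\ge\frac{|\varepsilon L(f)|}{4L_0}\qquad\text{if}\quad
|\varepsilon f|\le\tfrac12\quad\text{and}\quad
n\varepsilon^2\!\int J_f\,d\nu\le\pi .
\label{lecam}
\end{equation}
For $f=1$ we have $J_f=4\pi$, and $\varepsilon=1/(2\sqrt n)$ gives
$E\ge1/(8\sqrt n)$. This completes the proof of Theorem~\ref{T2}.

\section{Movable detector}
\label{movable}

The three circles have a total length of $2.8$ circumferences. For a movable
detector one would prefer a single great circle, which we call the equator.
Write $x=(\cos\phi,\sin\phi,0)$ and $t=(-\sin\phi,\cos\phi,0)$. For $m>0$ define
\begin{equation}
w_m(x,k)=\Re\bigg[\Big(\frac{1-e^{-mq/|k_3|}}{q}\Big)^2\bigg],\qquad
q=k\cdot x+i\,k\cdot t ,
\label{wm}
\end{equation}
where the exponential is $0$ if $k_3=0$. Since $\Re q\ge0$ and $|q|^2+k_3^2=1$,
we have $|w_m|\le\min(m^2/k_3^2,\,4/|q|^2)\le m^2+4$.

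\begin{theorem}\label{T3}
With uniform exposure on the equator and the weight $w_m$, every source
distribution with finite total event rate satisfies
\begin{equation}
(1-e^{-m})^2L\le\langle\hat L\rangle\le L .
\label{bracket}
\end{equation}
If $0\le a\le1$, then
\begin{equation}
\operatorname{Var}\hat L\le\tfrac92(1-\ln2)\,\frac mn\,L_0^2 ,
\label{var}
\end{equation}
with equality for $a=1$. Hence $E\le C\sqrt{\ln n/n}$ for $n\ge2$. Conversely,
$E(\nu,n)\ge c\sqrt{\ln n/n}$ for every survey $\nu$ on the equator.
\end{theorem}

For $m=5$ the bias is below $1.4\%$, whatever the distribution of sources in
crust, mantle and core. For a homogeneous earth, 700 background-free events then
give a statistical error of $10\%$. The limit $m\to\infty$ is the singular weight
$\Re q^{-2}$ of the exact circular scan, whose variance diverges at $q=0$. The
last assertion of the theorem shows that no bounded weight on one great circle
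can be exact, since it would give $E\le C/\sqrt n$.

\subsection{Bias and variance}

For $d=x-y$ we have $d\cdot x+i\,d\cdot t=1-\zeta e^{-i\phi}$ and $|d_3|=|y_3|$.
So $w_m(x,x-y)$ is the real part of a function of $e^{-i\phi}$ which is analytic
in the closed unit disc. By the mean value property,
\[
\int_0^{2\pi}\frac{d\phi}{2\pi}\,w_m(x,x-y)=\big(1-e^{-m/|y_3|}\big)^2 ,
\]
which proves (\ref{bracket}).

By (\ref{moments}) and $I_a\le2k\cdot x$, the variance is at most
$(4\pi/n)\int w_m^2\,k\cdot x\,dk$. For each sign of $k_3$, use the complex
coordinate $\tau=q/|k_3|$. Then $dk=|k_3|^3d^2\tau$, $k\cdot x=|k_3|\Re\tau$, and
\[
k_3^2\,w_m=\Re\int_0^{2m}\Lambda(s)\,e^{-s\tau}ds,\qquad
\Lambda(s)=\min(s,2m-s).
\]
Plancherel's theorem in $\Im\tau$, with $\tau_1=\Re\tau$, gives
\[
\int w_m^2\,k\cdot x\,dk
=2\pi\int_0^{2m}\!\Lambda^2ds\int_0^\infty\!\tau_1e^{-2s\tau_1}d\tau_1
=\frac\pi2\int_0^{2m}\frac{\Lambda^2}{s^2}\,ds=2\pi(1-\ln2)\,m .
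\]
This proves (\ref{var}). The choice $m=\ln n$ gives the upper bound on $E$.

\subsection{Limit on a single great circle}

For $m\ge1$ we apply Lemma~\ref{hidden} to
\[
A=Q\,\frac{\sinh m\sigma}{m\sigma},\qquad
Q=(1-\xi\cdot\xi)^2+4\xi_3^2,\qquad
\sigma=\arctan\frac{2\xi_3}{1-\xi\cdot\xi},
\]
for which $A(0)=1$. For $|u|<1$, the quantity $2u\omega_3/(1-u^2)$ avoids the
cuts $\pm i[1,\infty)$ of the arctangent. So $\sigma(u\omega)$ is analytic, with
$|\Re\sigma|<\pi/2$. Moreover $|Q|\le8$,
$Q\,\partial_u\sigma=2\omega_3(1+u^2)$ and $A=Q\int_0^1\cosh(ms\sigma)\,ds$. We
can therefore take $M=Cme^{\pi m/2}$.

Let $x$ be on the equator, and measure $\psi$ from $t$, so that
$\omega_3=\sin\theta\sin\psi$. At $u=e^{i\theta}$ the argument of the arctangent
is $i\sin\psi$. For $|\sin\psi|<1$ this gives
$\sigma=i\operatorname{artanh}(\sin\psi)$, and so
\[
|A(e^{i\theta}\omega)|\le8\min\Big(1,\frac1{m|\sin\psi|}\Big).
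\]
By (\ref{visible}), $J_f\le C/m$ on the whole equator.

Choose $m=1+(\ln n)/2\pi$ and $\varepsilon=c\sqrt{m/n}$. Then
$n\varepsilon^2J_f\le Cc^2$ and $|\varepsilon f|\le Cc\,m^{3/2}n^{-1/4}$. For a
small enough constant $c$, both conditions in (\ref{lecam}) hold for all
$n\ge2$. This gives $E\ge\varepsilon/4L_0$ and completes the proof of
Theorem~\ref{T3}.

\subsection{Resolution, background and oscillations}

Perfect angular resolution is not needed for Theorems~\ref{T1} and \ref{T2}.
Suppose the direction is smeared by a known rotation-invariant response, whose
Legendre coefficients are at least $c(1+l)^{-p}$ in modulus. Take
$r>\max(p+1,2)$, extend $w(x,\cdot)$ to a $C^r$ function on the sphere, and divide
its harmonics by these coefficients. The new weight lies in the Sobolev space
$H^{r-p}$, so it is bounded. It has the same mean on smeared events as $w$ has on
true ones. A known background proportional to the exposure can be subtracted,
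and adds only $O(1/n)$ to the variance of a fixed bounded weight. Neither
effect can weaken the lower bounds.

The averaged survival probability is a real approximation. Suppose that, after
averaging over the spectrum, the probability on a path of length $s$ differs
from $\bar P$ by a fraction at most $\Delta(s)$. For $0\le a\le1$ the mean of
$\hat L$ then shifts by at most $2\pi\sup|w|\int_0^2\Delta(s)\,ds$. This bound
does not decrease with $N$ or $n$. We have also neglected the departure of the
earth from a sphere, and have not evaluated the constant $C$ in
Theorem~\ref{T2}. If the bound on $a$ has to cover the continental crust, $L_0$
is much larger than the true luminosity. Theorem~\ref{T1} and (\ref{bracket})
use no such bound.

Present geo-neutrino experiments do not measure directions, so these results
concern future instruments. They show that the three remedies named in
\cite{IM} can replace the source model, and they fix the order of the number of
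sites and events needed for a given accuracy.

\end{document}
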